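\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sG}{\mathcal G}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[$3x+1$ inverse orbits in sparse sets]{$3x+1$ inverse orbits are equidistributed along polynomials and in progressions of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
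Let $\sO^-(m)$ be the set of positive integers whose $3x+1$ orbit contains $m$, and let $\delta$ be its natural density, which is positive when $3\nmid m$. We prove that $\sO^-(m)$ has relative density $\delta$ in two kinds of very sparse sets. The first is the set of integers up to $X$ in any residue class modulo $q\le X^{1-\eps}$, where $q$ has bounded prime factors. Thus every sufficiently large $r$-digit integer reaches $1$ once $\lceil\eps r\rceil$ suitable digits are written in front of it, and a positive proportion of prefixes are suitable. The second is the set of values of any nonconstant integer polynomial with positive leading coefficient. Thus Tao's theorem on almost bounded orbits holds along every such polynomial, and the $3x+1$ Conjecture is true if it holds for almost all values of a single one. We also extend the natural boundary theorem of Bell and Lagarias to polynomial subsequences.
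\end{abstract}
\maketitle

\section{Introduction}

Let $T:\ZZ\to\ZZ$ be the $3x+1$ function,
\[
T(n)=\begin{cases}(3n+1)/2&\text{for $n$ odd},\\ n/2&\text{for $n$ even},\end{cases}
\]
and let $T^j$ be its $j$-th iterate. The \emph{backward orbit} of $m\ge1$ is
\[
\sO^-(m)=\{n\in\NN^+ : T^j(n)=m\text{ for some }j\ge0\},
\]
and the $3x+1$ Conjecture says that $\sO^-(1)=\NN^+$.

Bell and Lagarias \cite{BL15} compared backward orbits with arithmetic progressions. They showed that a finite union of backward orbits of $T$ on $\NN^+$ can be eventually periodic only if it contains all large integers. They deduced that $\sum_{n\in\sO^-(m)}z^n$ has the unit circle as a natural boundary, unless $m\in\{1,2,4,8\}$ and the conjecture holds.

One expects much more. The backward orbit to which an integer belongs should be statistically independent of its arithmetic form, even when that form nearly determines the integer. We prove this for integers with almost all of their digits prescribed, and for values of polynomials of any degree.

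\subsection{Main results}

Call $\sS\subset\NN^+$ \emph{eventually invariant} if $n\in\sS\Leftrightarrow T(n)\in\sS$ for all sufficiently large $n$. Examples are finite unions of backward orbits, the set of integers with divergent orbit, and the sets $\{n:T_{\min}(n)>M\}$, where $T_{\min}(n)=\min_{j\ge0}T^j(n)$. The following background result supplies our main terms. Its history is given in Section \ref{sec12}.

\begin{theorem}\label{th0}
Every eventually invariant set $\sS$ has a natural density $\delta(\sS)$. If $3\nmid m$, then $\delta(\sO^-(m))>0$.
\end{theorem}

The first main result gives level of distribution one for individual moduli with bounded prime factors.

\begin{theorem}\label{th1}
Let $\sS$ be eventually invariant, and fix $\eps>0$ and $A\ge2$. As $X\to\infty$,
\[
\#\{n\le X: n\in\sS,\ n\equiv u\ (\mathrm{mod}\ q)\}=(\delta(\sS)+o(1))\frac Xq ,
\]
uniformly for all $u$ and all $q\le X^{1-\eps}$ having no prime factor greater than $A$.
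\end{theorem}

Take $q=10^r$ and $\sS=\sO^-(1)$. The $3x+1$ Conjecture is equivalent to the statement that every class modulo every such $q$ contains an element of $\sS$ that is at most $q$. Theorem \ref{th1} shows that for large $r$ every class contains one that is at most $q^{1+\eps}$. Indeed, for \emph{every} $r$-digit integer, a proportion $\delta(\sO^-(1))+o(1)$ of the prefixes of length $\lceil\eps r\rceil$ turn it into an integer that reaches $1$. Similarly, with $q=2^r$ and $r$ large, every parity sequence of length $r$ is realized by an integer below $2^{(1+\eps)r}$ that reaches $1$.

The second main result concerns polynomials. In the next three theorems, $P\in\ZZ[x]$ is nonconstant and has positive leading coefficient.

\begin{theorem}\label{th2}
If $\sS$ is eventually invariant, then $\{n\ge1:P(n)\in\sS\}$ has natural density $\delta(\sS)$.
\end{theorem}

\begin{theorem}\label{th3}
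\begin{enumerate}
\item The set of $n$ for which $P(n)$ reaches $1$ has positive natural density. This density equals $1$ if and only if the $3x+1$ Conjecture is true.
\item If $h(n)\to\infty$, then $T_{\min}(P(n))\le h(n)$ for a set of $n$ of natural density $1$.
\end{enumerate}
\end{theorem}

The last result concerns generating functions. Its case $P(n)=n$ is due to Bell and Lagarias.

\begin{theorem}\label{th4}
Let $3\nmid m$ and put $f_{m,P}(z)=\sum_{n\ge1,\ P(n)\in\sO^-(m)}z^n$. If $m\in\{1,2,4,8\}$ and the $3x+1$ Conjecture is true, then $f_{m,P}$ is rational. In every other case it has $\{|z|=1\}$ as a natural boundary.
\end{theorem}

\subsection{Earlier work}\label{sec12}

Terras \cite{Ter76} showed that the first $t$ parities of an integer that is uniform modulo $2^t$ are independent fair bits. Tao \cite{Tao22} proved that almost all orbits, in logarithmic density, attain almost bounded values.

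Several advances made in 2026 are described by Petojevi\'c and Tamura \cite{PT26}, and we rely on their account for the following attributions. Mazur obtained Tao's theorem in natural density, and Nashida obtained a power saving. Duran proved that almost all pairs of consecutive integers have merging orbits. Leen found the sharp merging rate and proved the existence statement in Theorem \ref{th0}. The paper \cite{PT26} itself proves almost boundedness for primes, sums of two squares and rough Chen primes, and compares residue classes to moduli in a power range. The three sets just named have $\gg X/(\log X)^2$ elements up to $X$. The sets treated here may have only $X^\eps$.

The positivity statement in Theorem \ref{th0} is Conjecture A of Applegate and Lagarias \cite{AL95} for positive $m$. Krasikov and Lagarias \cite{KL03} proved the lower bound $X^{0.84}$. As far as we recall, a proof of positivity based on Tao's mixing estimate has been announced by Mazur. We claim no priority for Theorem \ref{th0}. We prove it in Section \ref{sec7} so that our results depend only on refereed work.

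\subsection{Orbits of sparse sets}

A set of $X^\eps$ integers of size $X$ supplies only $\eps\log_2X$ random bits, while a typical orbit takes about $4.8\log_2X$ steps to descend. The theorem of Terras therefore covers only a small part of the orbit. Moreover, the whole set could lie inside the exceptional set of any of the density theorems above.

Our starting point is that a descending orbit of $\xi$ stays close to the numbers $3^a2^{-j}\xi$, where $a$ counts the odd steps among the first $j$. So the orbit is a walk through the array of binary digits of $\xi,3\xi,9\xi,\dots$, and each stretch of the walk reads only a short window of that array. The proof then has three parts.

First, walks from nearby places merge. This lets us replace the orbit by a composition of boundedly many maps of a finite grid. Second, the Subspace Theorem shows that on our sparse sets any \emph{small fraction} of these maps is almost independent. Third, for coalescing maps this limited independence already determines the distribution of the \emph{whole} composition.

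The merging lemma for two orbits is a variant of the estimates of Leen and of \cite{PT26}, and uses the same ingredients. The second part is in the tradition of Mahler's work \cite{Mah57} on $(3/2)^n$. The third part adapts a decomposition of Forbes and Kelley \cite{FK18} for branching programs. It also uses the spectral sample from the theory of noise sensitivity \cite{BKS99}, whose thinness for coalescing walks was studied by Tsirelson \cite{Tsi04}.

\subsection{Contents of paper}

Section \ref{sec2} states the results that we quote. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} treat merging, limited independence and digits, and are independent of one another. Section \ref{sec6} combines them. Theorem \ref{th0} is proved in Section \ref{sec7}, and Theorems \ref{th1}--\ref{th4} in Section \ref{sec8}.

We write $e(x)=e^{2\pi ix}$ and use $v_2$ for the $2$-adic valuation. The letter $C$ denotes a constant that may change from line to line. Two laws are \emph{$\eta$-close} if their total variation distance is at most $\eta$.

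\section{Preliminary Facts}\label{sec2}

\subsection{Evertse's inequality}

Fix $A\ge3$. For an integer $x\ne0$, let $x^*$ be its largest positive divisor having no prime factor $\le A$. The following consequence of the Subspace Theorem is the rational case of \cite[Theorem 2]{Ev84}.

\begin{theorem}\label{evertse}
Let $\eps>0$, and let $x_1,\dots,x_k$ be integers with no vanishing nonempty subsum. Then
\[
|x_1+\dots+x_k|\gg_{A,k,\eps}\frac{\max_i|x_i|^{1-\eps}}{x_1^*\cdots x_k^*}.
\]
\end{theorem}

\subsection{Exponential sums}

For the next two estimates see \cite[Section 4]{GT12} and \cite[Theorem 2.1]{GK91}. In both, $I$ is an interval of integers.

\begin{theorem}\label{weyl}
\begin{enumerate}
\item {\rm(Weyl)} Let $F$ be a real polynomial of degree $d$ with leading coefficient $\beta$. If $|\sum_{n\in I}e(F(n))|\ge\eta|I|$ with $0<\eta<1/2$, then there are integers $u$ and $1\le b\le\eta^{-C_d}$ with $|b\beta-u|\le\eta^{-C_d}|I|^{-d}$.
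\item {\rm(Kusmin--Landau)} If $F'$ is monotone and $\eta\le|F'|\le1/2$ on the real interval spanned by $I$, then $\sum_{n\in I}e(F(n))\ll1/\eta$.
\end{enumerate}
\end{theorem}

\subsection{Tao's estimates}

For a word $\bb=(b_1,\dots,b_n)$ of positive integers put
\begin{equation}\label{Fdef}
|\bb|=b_1+\dots+b_n,\qquad F(\bb)=\sum_{i=1}^n3^{i-1}2^{-(b_1+\dots+b_i)}.
\end{equation}
Give each word of length $n$ the probability $2^{-|\bb|}$. For $x\in\ZZ_3$ let $f_n(x)=3^n\,\PP(F(\bb)\equiv x\bmod3^n)$. Let $\|\cdot\|_1$ be the norm of $L^1(\ZZ_3)$.

\begin{theorem}[{\cite[Remark 1.4, Propositions 1.11 and 1.14]{Tao22}}]\label{tao}
\mbox{}
\begin{enumerate}
\item The upper logarithmic density of $\{n:T_{\min}(n)>M\}$ tends to $0$ as $M\to\infty$.
\item Let $\alpha=1.001$. Choose an odd $\mathbf N_y\in[y,y^\alpha]$ with probability proportional to its reciprocal. Let $\mathrm{Pass}_x(n)$ be the first odd term $\le x$ of the orbit of $n$, or $1$ if there is none. There is $c>0$ such that, for $y=x^\alpha$ and $y=x^{\alpha^2}$, the orbit of $\mathbf N_y$ has such a term with probability $1-O(x^{-c})$, and the two laws of $\mathrm{Pass}_x(\mathbf N_y)$ are $O((\log x)^{-c})$-close.
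\item For $1\le h\le n$ we have $\|f_n-f_h\|_1\ll h^{-3}$.
\end{enumerate}
\end{theorem}

This theorem is not used before Section \ref{sec7}.

\section{Merging of Nearby Orbits}\label{sec3}

A \emph{particle over} a real number $\xi$ is a pair of integers $(a,v)$ with $a\ge0$. We call $a$ its \emph{position}, $v$ its \emph{value} and $\zeta=v-3^a\xi$ its \emph{offset}. One step sends it to $(a,T(v))$ if $v$ is even and to $(a+1,T(v))$ if $v$ is odd. The result is regarded as a particle over $\xi/2$, so the offset becomes $\zeta/2$ or $(3\zeta+1)/2$ respectively. Particles over the same number \emph{merge} when they become equal as pairs.

Write $\xi=y+\rho$ with $y=\fl\xi$, and write $v=3^ay+r$. If $y$ has last binary digit $\epsilon$, one step replaces $y$ by $\fl{y/2}$, $\rho$ by $(\rho+\epsilon)/2$ and $r$ by $T(3^a\epsilon+r)$. Hence, given $\rho$ and the pairs $(a,r)$, all positions, offsets and mergers during $t$ steps depend only on $y\bmod2^t$.

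In this section $\rho$ and the pairs $(a,r)$ are fixed, and the binary digits of $y$ are independent fair bits. All estimates are uniform in $\rho$. The next parity of each particle is then a fair bit, given the past. So its offset after $j$ steps is $\zeta_j=\Pi_j\zeta_0+E_j$, where $\Pi_j$ is a product of $j$ independent factors $\frac12$ or $\frac32$, and $E_j\ge0$. For $0<\gamma<1$ we have $\lambda_\gamma:=\frac12(2^{-\gamma}+(3/2)^\gamma)<1$, and therefore
\begin{equation}\label{offset}
\EE E_j^\gamma\le C_\gamma,\qquad \EE|\zeta_j|^\gamma\le\lambda_\gamma^j|\zeta_0|^\gamma+C_\gamma .
\end{equation}
Bounds on offsets always refer to their absolute values.

\begin{lemma}\label{pair}
Suppose two particles have offsets at most $\exp(t^{3/4})$ and positions differing by $\Delta_0$. The probability that they do not merge within $t$ steps is at most $C(|\Delta_0|/\sqrt t)^{2/3}+o(1)$, uniformly as $t\to\infty$.
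\end{lemma}

\begin{proof}
Let $\Delta$ be the current difference of positions. It changes exactly when the two values have different parities. Whether they do is determined by the past, and the next digit of $y$ then decides the sign of the change. So the successive values $S_0,S_1,\dots$ of $\Delta$ form a simple random walk, which we continue independently if the changes stop. Let $H_n$ be the total time spent at those of $S_0,\dots,S_n$ that are nonzero.

\begin{claim}\label{cl1}
If $|S_0|\le n$ and $n\ge1$, then $\EE H_n\le Cn$.
\end{claim}

Suppose $\Delta\ne0$. The parities agree for the next $s$ steps only if the values are congruent modulo $2^s$. This prescribes $(3^{|\Delta|}-1)y\bmod2^s$, which has probability at most $2^{2+v_2(\Delta)-s}$. So the expected time to the next change is $O(1+v_2(\Delta))$. Unimodality of the binomial law gives $\PP(2^\nu\mid S_i)\ll2^{-\nu}+(i+1)^{-1/2}$. Summing over $i\le n$ and $0\le\nu\le\log_2(2n)$ proves the claim.

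\begin{claim}\label{cl2}
If $\Delta=0$ and the values are $v$ and $v+h$ with $h>0$, then some finite sequence of parities for $v$, depending only on $h$, forces a merger.
\end{claim}

If $h$ is even, an even step halves it. If $h$ is odd, write $(3h+1)/2=2^sh'$ with $h'$ odd. After $s+1$ even steps of the first particle, the values have the form $v'$ and $3v'+h'$, and the positions differ by $1$. One odd step now makes the positions equal and leaves the difference $(h'-1)/2\in[0,h)$. The claim follows by induction on $h$.

\begin{claim}\label{cl3}
Suppose that initially $\Delta=0$ and the offsets are $\zeta_0,\zeta_0'$. Let $J$ be the number of times before the merger at which $\Delta=0$. Then $\EE J\le C\log(2+|\zeta_0|+|\zeta'_0|)$.
\end{claim}

Call a time with $\Delta=0$ a \emph{visit}, and let $\tau\ge1$ be the next visit. Claim \ref{cl1} gives $\PP(\tau>s)\ll n^{-1/2}+n/s$ for every $n\ge1$, so $\PP(\tau>s)\ll s^{-1/3}$. By \eqref{offset} we get $\PP(E_\tau>x)\ll s^{-1/3}+sx^{-1/2}$, and hence $\PP(E_\tau>x)\ll x^{-1/8}$.

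Take $\gamma=1/10$ and $V=|\zeta|^\gamma+|\zeta'|^\gamma$. Since $\Pi_j^\gamma$ is a positive supermartingale and $\tau\ge1$, we obtain $\EE V_\tau\le\lambda_\gamma V_0+C$. By Jensen's inequality there are absolute constants $c,V_*>0$ such that
\[
\EE\log(2+V_\tau)\le\log(2+V_0)-c+C\,\mathbf 1[V_0\le V_*].
\]
At a visit with $V\le V_*$ the values differ by a bounded amount. By Claim \ref{cl2}, a merger then follows within $s_*$ steps with probability at least $2^{-s_*}$, for an absolute $s_*$. So the expected number of such visits before the merger is bounded. Sum the displayed inequality over the first $\min(J,n)$ visits and let $n\to\infty$. This proves the claim.

\medskip
To finish, put $u=\max(|\Delta_0|/\sqrt t,\,t^{-1/20})$. We may assume $u\le1$. Run $t_0=\lceil t^{4/5}\rceil$ steps. With probability $1-o(1)$ we then have $|\Delta|\le2u\sqrt t$. By \eqref{offset}, with probability $1-o(1)$ both offsets are at most $t^4$ at all times in $[t_0,t]$.

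Restart the walk $S$ at time $t_0$ and put $n=\lceil u^{2/3}t\rceil$. Consider three events.
\begin{enumerate}
\item[(i)] $H_n>t/2$. This has probability $O(u^{2/3})$ by Claim \ref{cl1}.
\item[(ii)] Fewer than $t^{1/4}$ of $S_0,\dots,S_n$ vanish. By the reflection principle this has probability $O((u\sqrt t+t^{1/4})/\sqrt n)=O(u^{2/3})$.
\item[(iii)] There are at least $t^{1/4}$ visits in $[t_0,t]$ before the merger. This has probability $o(1)$, by Claim \ref{cl3} applied at the first of them.
\end{enumerate}
Suppose none of these occurs and there is no merger by time $t$. The failure of (ii) and (iii) shows that $\Delta$ changes at most $n$ times in $[t_0,t]$. Then $t\le t_0+H_n+t^{1/4}<t$, a contradiction.
\end{proof}

We need all the particles in a small region to merge at once. There are too many for a union bound, so we reduce their number in stages.

\begin{lemma}\label{cell}
Fix $0<\kappa<1$. As $t\to\infty$, the particles with position at most $\kappa\sqrt t$ and offset at most $t^2$ all merge within $t$ steps with probability at least $1-C\kappa^{2/3}-o(1)$. The constant $C$ is absolute.
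\end{lemma}

\begin{proof}
There are at most $t^3$ such particles. By \eqref{offset} with $\gamma=\frac12$, all their offsets stay below $t^{12}$ up to time $t$, with probability $1-o(1)$. If this bound ever fails, delete all the particles.

Put $w=\kappa\sqrt t$ and $i_0=\fl{\frac14\log_2t}$. Run rounds of lengths $\fl{4^{-i}w^2}$ for $i=i_0,i_0-1,\dots,1$. Each has length $\gg_\kappa\sqrt t$, and together they take at most $t/3$ steps. Let $M_i$ be the number of distinct particles before round $i$, and let $D_i$ be the diameter of their positions. Let $M_0,D_0$ be these quantities after the last round.

Order the particles by position and apply Lemma \ref{pair} to consecutive pairs. Since $Cu^{2/3}\le2^{-22}+C'u$ for all $u\ge0$, for large $t$ we obtain
\[
\EE M_{i-1}\le1+2^{-21}\EE M_i+C2^i\,\EE D_i/w .
\]
The displacement of each particle is binomial. The usual bound for a maximum of subgaussian variables and Jensen's inequality give
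\[
\EE D_{i-1}\le\EE D_i+C2^{-i}w\sqrt{\log(2+\EE M_i)} .
\]
We claim that $\EE M_i\le C_12^{20i}$ for a large absolute constant $C_1$. This holds for $i=i_0$. If it holds from $i_0$ down to $i$, the second inequality gives $\EE D_i\le Cw\sqrt{\log C_1}$, and the first then gives the claim for $i-1$. Thus $\EE M_0\ll1$ and $\EE D_0\ll w$.

Apply Lemma \ref{pair} to consecutive pairs once more, using the remaining time. By H\"older's inequality, the probability that some pair fails to merge is at most
\[
C\,\EE\big[M_0^{1/3}(D_0/\sqrt t)^{2/3}\big]+o(1)\le C\kappa^{2/3}+o(1).\qedhere
\]
\end{proof}

\section{Coalescing Maps with Limited Independence}\label{sec4}

Let $R\ge2$ and $B\ge1$ be integers, and put $K=R^{44}$. Divide $\{1,\dots,K\}$ into $R^8$ consecutive \emph{groups} of $R^{36}$ indices.

\begin{defi}
A set $S\subset\{1,\dots,K\}$ is \emph{$u$-sparse} if it has at most $uR^{34}$ elements and meets at most $uR^7$ groups. \emph{Sparse} means $1$-sparse.
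\end{defi}

Let $\phi:\ZZ\to\ZZ$ be a random map such that the sequence $(\phi(x)-x)_{x\in\ZZ}$ is stationary and bounded by $B$ in absolute value. Let $\phi_1,\phi_2,\dots$ be independent copies. We assume the following coalescence property.

\begin{enumerate}
\item[(C)] Let $(b,n)$ be $(1,R^{11})$ or $(R^{36},R^2)$. Let $\chi$ and $\chi'$ each be a composition of $b$ copies of $\phi$, and let $\psi$ be a composition of $(n^3-1)b$ copies, all copies being independent. Then $\PP(\psi\chi(0)\ne\psi\chi'(0))\le C_0/n$.
\end{enumerate}

Write $\Lambda_i=[-iB,iB]\cap\ZZ$ and $p_k(x)=\PP(\phi_k\circ\dots\circ\phi_1(0)=x)$.

\begin{prop}\label{limited}
Assume {\rm(C)} and let $0\le k\le K$. Let $\tilde\phi_i:\Lambda_{i-1}\to\Lambda_i$ $(1\le i\le k)$ and $f:\Lambda_k\to[0,1]$ be random functions on one probability space. Let $f^*:\Lambda_k\to[0,1]$ be a random function independent of the $\phi_i$. Suppose that for every $4$-sparse $S\subset\{1,\dots,k\}$ the laws of
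\[
((\tilde\phi_i)_{i\in S},f)\qquad\text{and}\qquad((\phi_i|_{\Lambda_{i-1}})_{i\in S},f^*)
\]
are $\eta$-close. Then
\[
\Big|\EE f(\tilde\phi_k\circ\dots\circ\tilde\phi_1(0))-\sum_xp_k(x)\,\EE f^*(x)\Big|\le3\Big(\frac{K^3B(2C_0)^R}{R!}\Big)^{1/2}+O_{R,B}(\eta^{1/2}).
\]
\end{prop}

\begin{proof}
Define operators by $U_iG=G\circ\phi_i$, and put $\bar U=\EE U_i$. Stationarity gives $\EE\|U_iG\|^2=\|G\|^2$ for $G\in\ell^2(\ZZ)$. For $S\subset[i,k]$, let $U_{i,S}$ be the product $U_i\cdots U_k$ with $U_j$ replaced by $U_j-\bar U$ when $j\in S$ and by $\bar U$ when $j\notin S$.

For a fixed nonzero $G\in\ell^2(\ZZ)$, the terms of $U_i\cdots U_kG=\sum_SU_{i,S}G$ are orthogonal in mean square. So we may define a random set $\mathbf S\subset[1,k]$ by
\[
\PP(\mathbf S=S)=\EE\|U_{1,S}G\|^2/\|G\|^2 .
\]
Since $U_1\cdots U_{i-1}$ preserves the mean square norm, we also have
\begin{equation}\label{suffix}
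\PP(\mathbf S\cap[i,k]=S)=\EE\|U_{i,S}G\|^2/\|G\|^2 .
\end{equation}

\begin{claim}\label{cl4}
The set $\mathbf S$ fails to be sparse with probability at most $2K(2C_0)^R/R!$.
\end{claim}

Take $(b,n)$ as in (C), so that $bn^4=K$. Cut $[1,k]$ into consecutive \emph{units} of $b$ indices, the last possibly incomplete. Consider a unit that is followed by at least $n^3-1$ complete units. Let $\chi$ be the composition of the maps in this unit, let $\psi$ be that of the maps in the next $n^3-1$ units, and let $i$ be the next index after these.

Fix $S\subset[i,k]$ and put $H=U_{i,S}G$, which is independent of $\chi$ and $\psi$. The probability that $\mathbf S\cap[i,k]=S$ and that $\mathbf S$ meets our unit, multiplied by $\|G\|^2$, is
\begin{align*}
\tfrac12\sum_x\EE|H(\psi\chi x)-H(\psi\chi'x)|^2
&\le2\sum_x\EE\big[H(\psi\chi x)^2\,\mathbf 1[\psi\chi x\ne\psi\chi'x]\big]\\
&=2\,\PP(\psi\chi(0)\ne\psi\chi'(0))\;\EE\|H\|^2 .
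\end{align*}
The equality holds because the law of $(\psi\chi x-x,\ \psi\chi'x-x)$ does not depend on $x$. By (C) and \eqref{suffix}, the conditional probability that $\mathbf S$ meets the unit, given $\mathbf S\cap[i,k]$, is at most $2C_0/n$.

Sort these units into residue classes modulo $n^3$. Each class has at most $n$ members, so $\mathbf S$ meets $R$ of them with probability at most $\binom nR(2C_0/n)^R\le(2C_0)^R/R!$. If this happens in no class, then $\mathbf S$ meets at most $(R-1)n^3+n^3=Rn^3$ units, counting the final ones that we left out. The two values of $Rn^3$ are $R^{34}$ and $R^7$, and the claim follows.

\medskip
Call $S$ \emph{critical at $i$} if $\min S=i$, $S$ is not sparse, and $S\setminus\{i\}$ is sparse. A set that is not sparse has exactly one final segment that is critical. Grouping terms by this segment gives
\begin{equation}\label{FK}
U_1\cdots U_kG=\sum_{S\text{ sparse}}U_{1,S}G+\sum_{i=1}^kU_1\cdots U_{i-1}\Gamma_i,\qquad
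\Gamma_i=\sum_{S\text{ critical at }i}U_{i,S}G .
\end{equation}
By orthogonality and \eqref{suffix},
\begin{equation}\label{tail}
\sum_i\EE\|\Gamma_i\|^2=\PP(\mathbf S\text{ is not sparse})\,\|G\|^2 .
\end{equation}

The identity \eqref{FK} is purely algebraic. It therefore holds at the point $0$ with $\tilde\phi_i$ in place of $\phi_i$, with $f$ in place of $G$, and with the same $\bar U$. Mark the resulting objects with a tilde.

Each sparse term involves only $f$ and a sparse set of maps. Up to $O_{R,B}(\eta)$, its expectation is therefore $0$ when $S\ne\emptyset$, and $\sum_xp_k(x)\EE f^*(x)$ when $S=\emptyset$. For the other terms we use
\[
|\tilde U_1\cdots\tilde U_{i-1}\tilde\Gamma_i(0)|^2\le\sum_{x\in\Lambda_{i-1}}\tilde\Gamma_i(x)^2 .
\]
When the right side is expanded, each product involves only $f$ and the maps indexed by a union of two critical sets. Such a union is $4$-sparse. So the expectation of the right side is at most $\EE\|\Gamma_i\|^2+O_{R,B}(\eta)$, where $\Gamma_i$ is formed with $G=f^*$, extended by zero. We have $\|f^*\|^2\le3KB$. The Cauchy--Schwarz inequality, \eqref{tail} and Claim \ref{cl4} complete the proof.
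\end{proof}

\section{Binary Digits of $3^zP(n)$}\label{sec5}

Fix integers $d\ge1$ and $A\ge3$, and let $N$ be large.

\begin{defi}
A polynomial $P(x)=Qx^d+c_{d-1}x^{d-1}+\dots+c_0\in\ZZ[x]$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $1\le Q\le N^A$, $2^A\nmid Q$, and no prime factor of $Q$ exceeds $A$;
\item[(ii)] $|c_i|\le AQ$ for all $i$;
\item[(iii)] $P$ permutes $\ZZ/2^j\ZZ$ for every $j$.
\end{enumerate}
\end{defi}

In Sections \ref{sec5} and \ref{sec6} and in Proposition \ref{mean} we put $X=QN^d$. On $(N,2N]$ we have $P\asymp X$ and $P'\asymp X/N$, and $P'$ is monotone.

A \emph{window} is a triple of integers $(z,j,\ell)$ with $z\ge0$ and $1\le\ell\le j$. Its \emph{places} are $j-\ell,\dots,j-1$. Its \emph{content} at $\xi$ is the string of binary digits of $3^z\xi$ in these places, that is, the first $\ell$ binary digits of the fractional part of $3^z2^{-j}\xi$. If $\xi$ is uniform modulo a high power of $2$, then windows with disjoint places have independent uniform contents. To see this, reveal the digits of $\xi$ from the lowest upward and use that $3^z$ is odd.

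\begin{prop}\label{windows}
There is $c=c(d)>0$ with the following property. Fix integers $k,r\ge1$ and $0<\lambda\le c/r$. Let $P$ be admissible, and let $I\subset(N,2N]$ be an interval of at least $N^{1-1/(4d)}$ integers. Take at most $k$ windows $(z_i,j_i,\ell_i)$ with disjoint places, with $z_i,j_i\le k\log N$ and $\ell_i\ge\sqrt{\log N}$. Put $\theta_i=3^{z_i}2^{-j_i}$, and suppose that
\begin{enumerate}
\item[(a)] $\sum_i\ell_i\le\lambda\log N$;
\item[(b)] the windows fall into at most $r$ clusters, in each of which $z_i$ and $j_i$ vary by at most $(c/r)\log N$;
\item[(c)] $\theta_iX|I|/N\ge N^{7\lambda}$ for all $i$.
\end{enumerate}
If $n$ is uniform on $I$, then the joint law of the contents at $P(n)$ is $o(1)$-close to uniform as $N\to\infty$, uniformly in $P$, $I$ and the windows.
\end{prop}

\begin{proof}
\begin{claim}\label{cl5}
Let $\alpha=\sum_ih_i\theta_i$ with integers $|h_i|\le4^{\ell_i}$. If $\alpha\notin\ZZ$ and $N$ is large, then $|\EE\,e(\alpha P(n))|<N^{-3\lambda}$.
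\end{claim}

Suppose not. Theorem \ref{weyl}(1) gives integers $u$ and $1\le b\le N^{C\lambda}$, where $C=C(d)$, such that
\begin{equation}\label{major}
|bQ\alpha-u|\le N^{C\lambda}|I|^{-d}\le N^{1/2-d},
\end{equation}
provided $c$ is small. Write $\alpha=\sum_\nu\alpha^{(\nu)}$, with one term for each cluster. By (a) and (b), each $\alpha^{(\nu)}$ is a number $3^z2^{-j}$ times an integer of absolute value at most $kN^{2\lambda+2c/r}$. Extend the notation $x^*$ to $\ZZ[\frac12]$ by ignoring powers of $2$. For small $c$, the product of $(bQ\alpha^{(\nu)})^*$ over the nonzero terms is then at most $k^rN^{(C+4)c}\le N^{1/4}$.

From the family consisting of $-u$ and the numbers $bQ\alpha^{(\nu)}$, remove a maximal subfamily with sum zero. What remains has no vanishing subsum. If $-u$ remained, we could clear denominators, which are $N^{O(1)}$, and apply Theorem \ref{evertse} with $u^*\le|u|$. This would give $|bQ\alpha-u|\gg N^{-1/3}$, contrary to \eqref{major}. So $-u$ was removed. Consequently
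\[
\alpha=\alpha_0+\alpha_1,\qquad bQ\alpha_0=u,\qquad|\alpha_1|\le N^{1/2}/X,
\]
where $\alpha_0$ and $\alpha_1$ are complementary subsums of $\sum h_i\theta_i$. The denominator $q$ of $\alpha_0$ is a power of $2$ dividing $bQ$, so $q\le2^AN^{C\lambda}\le N^{1/4}$.

Suppose $\alpha_1=0$. Then $q>1$. Since $P$ permutes the classes modulo $q$, the sum of $e(\alpha P(n))$ over any $q$ consecutive integers vanishes. The average is at most $q/|I|\le N^{-1/2}$, a contradiction.

Suppose $\alpha_1\ne0$. Remove a maximal vanishing subsum from its individual terms $h_i\theta_i$, and apply Theorem \ref{evertse} again. The product of the nonzero $|h_i|$ is at most $N^{2\lambda}$, so $|\alpha_1|\gg N^{-3\lambda}\min_i\theta_i$. On a class $n=n_0+qn'$ the factor $e(\alpha_0P(n))$ is constant. The phase $\alpha_1P(n_0+qn')$ has monotone derivative of size $\asymp q|\alpha_1|X/N=o(1)$. Applying Theorem \ref{weyl}(2) to each class and using (c), we get
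\[
|\EE\,e(\alpha P(n))|\ll\frac N{|\alpha_1|X|I|}\ll N^{-4\lambda}.
\]
This is again a contradiction, and the claim is proved.

\medskip
For an integer $\xi$, the content of the $i$-th window records which interval of the partition of $\RR/\ZZ$ by $2^{-\ell_i}\ZZ$ contains $\theta_i\xi+2^{-j_i-1}$. Add to these points independent noises having the Fej\'er densities of order $4^{\ell_i}$. With probability $1-o(1)$, each noise is at most $3^{-\ell_i}$ in size.

Compare $\xi=P(n)$ with $\xi$ uniform modulo $2^{\max j_i}$. The two perturbed vectors have densities that are trigonometric polynomials with at most $3^kN^{2\lambda}$ terms. By Claim \ref{cl5}, corresponding coefficients differ by at most $N^{-3\lambda}$. So the two laws are $o(1)$-close.

For uniform $\xi$, the probability that some perturbed point is within $3^{-\ell_i}$ of $2^{-\ell_i}\ZZ$ is $o(1)$. The same is therefore true for $\xi=P(n)$. In both cases, then, the noise changes the contents with probability $o(1)$, and the result follows.
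\end{proof}

\section{Descent from a Sparse Set}\label{sec6}

Let $g$ be the indicator function of an eventually invariant set. The next result expresses its mean on a sparse set through its means on full intervals of much smaller integers.

\begin{prop}\label{descent}
Fix $d$, $A$ and $\eta>0$. There is a constant $C_*$ such that the following holds for all large $N$, all admissible $P$ and all $Y\in[N^{1/(40d)},N^{1/(10d)}]$. There are a finite probability vector $(p_x)$ and positive numbers $\vartheta_x$ with $|\log(\vartheta_xX/Y)|\le C_*\sqrt{\log N}$ such that, for $n$ uniform on $(N,2N]$,
\[
\Big|\EE\,g(P(n))-\sum_xp_x\,\EE\,g(\fl{\vartheta_xP(n)})\Big|\le\eta .
\]
\end{prop}

The proof occupies this section. Take $R$ large in terms of $d,A,\eta$, and put $K=R^{44}$ and $B=K^4$. Let $t$ be the largest even integer with $(3/4)^{(K+R^{35})t/2}X\ge Y$. Then $Kt\asymp\log N$, with constants depending only on $d$ and $A$. Put
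\[
s=\lceil t^{2/3}\rceil,\qquad w=\lceil K^{-3}\sqrt t\,\rceil,\qquad t_1=R^{35}t,\qquad t_2=R^{36}t,
\]
and
\[
\vartheta_x=(3/4)^{(Kt+t_1)/2}\,3^{xw}\qquad(|x|\le KB).
\]
These numbers $\vartheta_x$ satisfy the required bound. Throughout, $N$ is large in terms of $R$, and $o(1)$ refers to $N\to\infty$ with $R$ fixed. Implied constants are independent of $R$ unless indicated.

\subsection{Reduction to a grid}

Let $a_j(y)$ be the number of odd terms among $y,T(y),\dots,T^{j-1}(y)$. For real $\omega$ put $y=\fl\omega$, and let $D(\omega)$ be the point of $[-B,B]$ nearest to
\[
\Big\lfloor\frac{a_{t-s}(y)-(t-s)/2}w\Big\rfloor-1 .
\]
Call $\omega$ \emph{regular} if the following three conditions hold.
\begin{enumerate}
\item[(i)] All particles over $\omega$ with position at most $3w$ and offset at most $t$ merge within $t-s$ steps.
\item[(ii)] After $t$ steps the particle $(0,y)$ has offset at most $t$.
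\item[(iii)] $|a_{t-s}(y)-(t-s)/2|\le(B-2)w$ and $|a_t(y)-a_{t-s}(y)-s/2|\le w$.
\end{enumerate}
Call $\omega$ \emph{stable} if the two particles $(a_{t_1}(y),T^{t_1}(y))$ and $(t_1/2,\fl{(3/4)^{t_1/2}\omega})$ over $2^{-t_1}\omega$ merge within $t_2$ steps.

The function $D$ has period $2^{t-s}$, regularity has period $2^t$, and stability has period $2^{t_1+t_2}$. For each fixed fractional part of $\omega$, and for $y$ uniform modulo $2^{t_1+t_2}$, we have
\begin{equation}\label{bad}
\PP(\omega\text{ is not regular})\le CK^{-2},\qquad\PP(\omega\text{ is not stable})\le CR^{-1/3}.
\end{equation}
For the first bound, use Lemma \ref{cell} for (i), \eqref{offset} for (ii) and Chebyshev's inequality for (iii). For the second, condition on the first $t_1$ digits of $y$ and apply Lemma \ref{pair}. The difference of positions has variance $t_1/4$, and both offsets are at most $t$ with probability $1-o(1)$.

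Now let $\xi$ be real. For $0\le i\le K$ and $-iB\le x\le3KB$ put
\[
a(i,x)=\frac{it}2+xw\ge0,\qquad\omega_{i,x}=3^{a(i,x)}2^{-it}\xi,\qquad\tilde\phi_{i+1}(x)=x+D(\omega_{i,x}).
\]
A particle over $2^{-it}\xi$ is \emph{near} $(i,x)$ if its position lies in $[a(i,x),a(i,x)+3w]$ and its offset is at most $t$.

\begin{lemma}\label{track}
Suppose that a particle is near $(i,x)$ and that $\omega_{i,x}$ is regular. Then it merges with $(a(i,x),\fl{\omega_{i,x}})$ within $t-s$ steps, and after $t$ steps it is near $(i+1,\tilde\phi_{i+1}(x))$. Moreover, $\tilde\phi_{i+1}(x)$ is determined by $i$ and the particle.
\end{lemma}

\begin{proof}
Subtracting $a(i,x)$ from its position turns the particle into one over $\omega_{i,x}$ with the same offset. So (i) gives the merger, and (ii) bounds the final offset. Let $a'$ be the position after $t-s$ steps, and put $b=a'-it/2-(t-s)/2$. By (iii) there is no truncation in $D$, so $\tilde\phi_{i+1}(x)=\fl{b/w}-1$. This proves the last statement. It also shows that $b-w\tilde\phi_{i+1}(x)\in[w,2w)$. By the second part of (iii), the final position exceeds $a(i+1,\tilde\phi_{i+1}(x))$ by an amount in $[0,3w]$.
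\end{proof}

\subsection{The independent model}\label{sec62}

Let $(\omega_x)_{x\in\ZZ}$ be the stationary sequence of uniform elements of $\RR/2^t\ZZ$ with $\omega_{x+1}=3^w\omega_x$. We apply Section \ref{sec4} to the map $\phi(x)=x+D(\omega_x)$.

For $0\le i\le K$ define two windows, both with $z=a(i,-iB)$:
\[
W_{i+1}\text{ has places }[it-s,\ (i+1)t-s),\qquad W_i'\text{ has places }[it-s,\ it+t_1+t_2).
\]
The windows $W_1,\dots,W_i,W_i'$ have disjoint places.

Put $\Omega=\omega_{i,-iB}$, so that $\omega_{i,x}=3^{(x+iB)w}\Omega$. The content of $W_{i+1}$ determines $\Omega$ modulo $2^{t-s}$ to within $2^{-s}$, and that of $W_i'$ does the same modulo $2^{t_1+t_2}$. The map $\tilde\phi_{i+1}$, and the regularity and stability of all the $\omega_{i,x}$, are step functions of $\Omega$ with $\exp(O_R(\sqrt t))=o(2^s)$ discontinuities in each unit interval. So, apart from a proportion $o(1)$ of the possible contents, the content of $W_{i+1}$ determines the map, and the content of $W_i'$ determines regularity and stability.

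We draw the following conclusion for random $\xi$. Suppose some of the windows $W_1,\dots,W_i,W_i'$ have contents that are jointly $o(1)$-close to uniform. Then the corresponding maps $\tilde\phi_j$ are jointly $o(1)$-close to independent copies of $\phi$, restricted to their domains. Jointly with them, the regularity and stability at level $i$ are $o(1)$-close to those given by an independent uniform $\Omega$, which satisfy \eqref{bad}.

When $\xi$ is an integer we omit the negative places from $W_1$ and $W_0'$, and we use only $x=0$ at level $0$. The conclusion remains true, because $D$ ignores the fractional part and \eqref{bad} holds for each fractional part.

\begin{lemma}\label{model}
The map $\phi$ satisfies {\rm(C)} with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Let $k=(n^3-1)b$ and $0\le x\le x'\le2KB$. Take $\xi$ uniform on the real interval $[0,2^{(K+1)t})$. The contents of $W_1,\dots,W_K$ are then independent and uniform, so the $\tilde\phi_i$ are jointly $o(1)$-close to independent copies of $\phi$.

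Follow $x$ and $x'$ under these maps. Their locations at level $i$ depend only on $\xi\bmod2^{it}$. Given this residue, each $\omega_{i,x''}$ has a fixed fractional part, and its integer part is uniform modulo $2^t$. By \eqref{bad}, both paths meet only regular points, with probability $1-O(1/K)$.

By Lemma \ref{pair}, the particles $(xw,\fl{\omega_{0,x}})$ and $(x'w,\fl{\omega_{0,x'}})$ merge within $(k-1)t$ steps, except with probability $C(w|x-x'|/\sqrt{kt})^{2/3}+o(1)$. When they do and both paths are regular, Lemma \ref{track} shows that the paths coincide at level $k$. Hence
\[
\PP(\psi(x)\ne\psi(x'))\ll\big(w|x-x'|/\sqrt{kt}\big)^{2/3}+1/K .
\]
By stationarity this holds whenever $|x-x'|\le2KB$. Finally, $\chi(0)$ is a sum of $b$ independent copies of $D(\omega_0)$, so $\EE\,w^2|\chi(0)-\chi'(0)|^2\ll bt$. The probability in (C) is therefore $\ll(b/k)^{1/3}+1/K\ll1/n$.
\end{proof}

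\subsection{Proof of Proposition \ref{descent}}

Take $\xi=P(n)$. Put $\sigma_0=0$ and $\sigma_i=\tilde\phi_i(\sigma_{i-1})$. Let $\mathcal E=3(K^3B(2C_0)^R/R!)^{1/2}$, so that $K\mathcal E\to0$ as $R\to\infty$.

\medskip
\noindent\textbf{Step 1.} \emph{The orbit follows the grid path.}

Fix $0\le i\le K$ and a $4$-sparse $S\subset[1,i]$. We apply Proposition \ref{windows} with $I=(N,2N]$ to the windows $W_j$ $(j\in S)$ and $W_i'$. Their total length is $O(t_2)$, so (a) holds with $\lambda=CR^{-8}$. Use one cluster for each group met by $S$ and one for $W_i'$, and take $r=5R^7$. Within a cluster the parameters vary by at most $R^{36}t\ll R^{-8}\log N$. For large $R$, both (b) and $\lambda\le c/r$ therefore hold. For each window we have $\theta X\ge Ye^{-O(t_2)}\ge N^{1/(50d)}$, which gives (c).

By Section \ref{sec62}, Proposition \ref{limited} now applies with $f(x)=\mathbf 1[\omega_{i,x}\text{ is not regular}]$. For $i=K$ it also applies with $f(x)=\mathbf 1[\omega_{K,x}\text{ is not stable}]$. Sum over $i$ and use \eqref{bad}. Outside an event of probability $O(R^{-1/3}+K\mathcal E)+o(1)$, all the points $\omega_{i,\sigma_i}$ with $0\le i\le K$ are regular, and $\omega_{K,\sigma_K}$ is stable.

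Outside that event, Lemma \ref{track} shows that the particle $(0,P(n))$ is near $(i,\sigma_i)$ after $it$ steps, for each $i\le K$. It also shows that the orbit of $P(n)$ joins that of $\fl{\omega_{K,\sigma_K}}$. By stability, the latter joins the orbit of $\fl{\vartheta_{\sigma_K}P(n)}$. Since $T(v)\ge v/2$ for $v>0$, every integer on these orbit segments is at least $Ye^{-O(t_2)}$, which tends to infinity. Eventual invariance gives
\begin{equation}\label{follow}
\PP\big(g(P(n))\ne g(\fl{\vartheta_{\sigma_K}P(n)})\big)\le C(R^{-1/3}+K\mathcal E)+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{The end of the grid path is almost independent of the leading digits.}

Partition $(N,2N]$ into intervals $I$ of length $\asymp N/(Ye^t)$. This length exceeds $N^{1-1/(4d)}$ for large $R$. As $n$ increases through $(N,2N]$, the vector $(\fl{\vartheta_xP(n)})_{|x|\le KB}$ changes at most $Y\exp(O_R(\sqrt t))$ times. So it is constant on all but a proportion $o(1)$ of the intervals. On each interval $I$ where it is constant, $f(x)=g(\fl{\vartheta_xP(n)})$ is a deterministic function of $x$.

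Apply Proposition \ref{windows} on such an $I$ to the windows $W_j$ $(j\in S)$, where $S$ is $4$-sparse. Condition (a) now holds with $\lambda=CR^{-10}$, and (b) holds as before. By the choice of $t$,
\[
\theta X|I|/N\ge(4/3)^{t_1/2}e^{-O(t)}.
\]
Since $t_1\asymp R^{-9}\log N$, condition (c) holds for large $R$. Proposition \ref{limited}, with $f^*=f$, gives
\[
\Big|\EE\big[g(\fl{\vartheta_{\sigma_K}P(n)})\mid n\in I\big]-\sum_xp_K(x)f(x)\Big|\le\mathcal E+o(1).
\]
Average over $I$, combine with \eqref{follow}, and take $p_x=p_K(x)$. The total error is less than $\eta$ when $R$, and then $N$, is large. \qed

\section{Densities of Backward Orbits}\label{sec7}

We now prove Theorem \ref{th0}.

\subsection{Existence}

Let $g$ be as above, and put $\mu(Y)=Y^{-1}\sum_{Y<n\le2Y}g(n)$. Clearly $\mu((1+o(1))Y)=\mu(Y)+o(1)$.

\begin{lemma}\label{slow}
As $Y\to\infty$, we have $\mu(Y')-\mu(Y)\to0$ uniformly for $Y\le Y'\le Y\exp((\log Y)^{3/5})$.
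\end{lemma}

\begin{proof}
Put $t=\fl{\frac12\log_2Y}$. Since $\log3/\log2$ is irrational, $Y'/Y=(1+o(1))(4/3)^h2^{h'}3^{h''}$ with integers $0\le h\ll t^{3/5}$ and $|h'|,|h''|\le\log t$. So we can write $Y=2^j3^aZ$ and $Y'=(1+o(1))2^{j'}3^{a'}Z$, with all four exponents in $[0,t^{2/3}]$ and $a+j/2=a'+j'/2+O(\log t)$.

Choose integers $y\in(Z,2Z]$, $u\in[0,2^j3^a)$ and $u'\in[0,2^{j'}3^{a'})$ independently and uniformly. Then $\EE\,g(2^j3^ay+u)=\mu(Y)+o(1)$, and
\[
T^j(2^j3^ay+u)=3^{a+a_j(u)}y+T^j(u).
\]
This is the value of a particle over $y$ with position $a+a_j(u)$ and offset $\exp(O(t^{2/3}))$. The same statements hold with primes. The two positions differ by $o(\sqrt t)$ with probability $1-o(1)$, and $y\bmod2^t$ is $o(1)$-close to uniform. By Lemma \ref{pair}, the particles merge within $t$ steps with probability $1-o(1)$. All the values involved exceed $Y^{1/3}$, so the two means of $g$ differ by $o(1)$.
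\end{proof}

Apply Proposition \ref{descent} to $P(n)=n$. We have $\EE\,g(\fl{\vartheta_xn})=\mu(\vartheta_xN)+o(1)=\mu(Y)+o(1)$ by Lemma \ref{slow}. So $\mu(N)-\mu(Y)\to0$ uniformly for $N^{1/40}\le Y\le N^{1/10}$. Using $Y=N^{1/10}$ for both $N$ and $N'$, we find that
\begin{equation}\label{flat}
\mu(N')-\mu(N)\to0\quad\text{uniformly for }N\le N'\le N^2 .
\end{equation}
Since $g(2n)=g(n)$ for large $n$, the mean of $g$ on the odd integers in $(N,2N]$ is $2\mu(N)-\mu(N/2)+o(1)=\mu(N)+o(1)$. Partial summation and \eqref{flat} give $\EE\,g(\mathbf N_y)=\mu(y)+o(1)$, in the notation of Theorem \ref{tao}(2).

For odd $v$ put $g_\infty(v)=\lim_jg(2^jv)$. If $x$ is large and the orbit of an odd $n>x$ has an odd term $\le x$, then $g(n)=g_\infty(\mathrm{Pass}_x(n))$. Theorem \ref{tao}(2) therefore gives
\[
\EE\,g(\mathbf N_{x^\alpha})-\EE\,g(\mathbf N_{x^{\alpha^2}})\ll(\log x)^{-c}.
\]
These errors are summable along $x=2^{\alpha^j}$, so $\mu(2^{\alpha^j})$ converges. By \eqref{flat}, $\mu(N)$ converges, and the natural density exists.

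\subsection{Positivity}

We use the notation \eqref{Fdef}. For a word $\bb$ of length $n$, put $x_\bb=2^{|\bb|}3^{-n}(x-F(\bb))$. This is obtained from $x$ by applying the maps $x\mapsto(2^{b_i}x-1)/3$ in turn. If $x\in\NN^+$ and $x_\bb\in\ZZ_3$, then $x_\bb$ is a positive odd integer, $T^{|\bb|}(x_\bb)=x$, and the first $|\bb|$ parities of $x_\bb$ determine $\bb$.

For a set $\sV$ of words of length $n$ and a function $f$ on $\ZZ_3$, define
\[
L_\sV f(x)=\sum_{\bb\in\sV,\ x_\bb\in\ZZ_3}3^n2^{-|\bb|}f(x_\bb).
\]
Then $\int L_\sV f=\PP(\sV)\int f$, and concatenation of words corresponds to composition of operators. If $\sV$ contains all words of length $n$, then $L_\sV1=f_n$.

Let $\sG(h)$ be the set of words of length $h$ with $1.8h\le|\bb|\le3h$. Its complement has probability $O(e^{-ch})$. Take $n_0$ large, and put $h_i=\fl{n_i/20}$ and $n_{i+1}=n_i+h_i$. Let
\[
\sV_0=\{\bb\in\sG(n_0):F(\bb)\le n_0\},\qquad\sV_{i+1}=\sV_i\,\sG(h_i).
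\]
Since $\sqrt3\,\EE2^{-b_1/2}<1$, the moment $\EE F^{1/2}$ is bounded, and so $\PP(\sV_0)\ge\frac12$. Every word of length $h$ has $F\le(3/2)^h$. Hence on $\sV_i$ we have
\[
F\le n_0+\sum_j(3\cdot2^{-1.8})^{n_j}(3/2)^{h_j}\le2n_0 .
\]

Fix $x\in\NN^+$ and an integer $\ell\in[1.8n_i,3n_i]$. The integers $x_\bb$ with $\bb\in\sV_i$ and $|\bb|=\ell$ are distinct. They lie in an interval of length $2n_02^\ell3^{-n_i}$, and this length exceeds $3^{h_i+h_{i+1}}$. Summing over $\ell$ gives
\begin{equation}\label{sup}
|L_{\sV_i}f(x)|\le Cn_i^2\|f\|_1\qquad\text{for every $f$ of period }3^{h_i+h_{i+1}},
\end{equation}
with an absolute constant $C$.

Put $G_i=L_{\sV_i}f_{h_i}$. Theorem \ref{tao}(3) shows that $\|L_{\sG(h_i)}f_{h_{i+1}}-f_{h_i}\|_1\ll n_i^{-3}$. By \eqref{sup}, $|G_{i+1}(x)-G_i(x)|\ll1/n_i$. For large $n_0$ it follows that $G_i(x)\ge G_0(x)-\frac14$ for all $i$ and all $x\in\NN^+$.

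The function $G_0$ is periodic modulo a power of $3$, vanishes on multiples of $3$, and has mean at least $\frac12$. Let $3\nmid m$. Since $2$ is a primitive root modulo every power of $3$, there are infinitely many $x=2^jm$ with $G_0(x)\ge\frac12$. Only finitely many of them can be periodic, since any that are lie on the cycle through $m$. Fix one that is not periodic. Then the integers $x_\bb$ are distinct for distinct words of any lengths, and they all lie in $\sO^-(m)$.

For $h_i/2\le h\le h_i$ we also have $\|L_{\sG(h)}1-f_{h_i}\|_1\ll n_i^{-3}$, so $L_{\sV_i\sG(h)}1(x)\ge\frac15$ for large $i$. A word of length $n$ has $1/x_\bb\ge3^n2^{-|\bb|}/x$. Summing over $h$, we obtain
\[
\sum_{v\in\sO^-(m),\ v\le64^{n_i}x}\frac1v\gg\frac{n_i}x .
\]
So $\sO^-(m)$ has positive upper logarithmic density. Its natural density exists, and is therefore positive. \qed

\section{Equidistribution and Natural Boundaries}\label{sec8}

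\begin{prop}\label{mean}
Let $g$ be the indicator function of an eventually invariant set $\sS$, and fix $d$ and $A$. As $N\to\infty$, the mean of $g(P(n))$ over $N<n\le2N$ tends to $\delta(\sS)$, uniformly for admissible $P$.
\end{prop}

\begin{proof}
Let $\vartheta$ be one of the numbers $\vartheta_x$ in Proposition \ref{descent}. Then $\vartheta X\to\infty$ and $\vartheta X=o(N)$. The values $v=\fl{\vartheta P(n)}$ fill an interval whose length and endpoints are $\asymp\vartheta X$. Apart from the two extreme values, each $v$ is taken
\[
P^{-1}((v+1)/\vartheta)-P^{-1}(v/\vartheta)+O(1)
\]
times. The main term is monotone in $v$ and of size $\asymp N/(\vartheta X)$. Partial summation and Theorem \ref{th0} give $\EE\,g(\fl{\vartheta P(n)})=\delta(\sS)+o(1)$. Since $\eta$ in Proposition \ref{descent} is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
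Take $0\le u<q$, and write $q=2^jq_0$ with $q_0$ odd. Then
\[
T^j(qn+u)=Qn+T^j(u),\qquad Q=3^{a_j(u)}q_0\le q^2 ,
\]
and induction on the steps gives $0\le T^j(u)<Q$. All the intermediate values are at least $n$. So for large $n$, the integers $qn+u$ and $Qn+T^j(u)$ are both in $\sS$ or both outside it.

For every $N\ge(X/q)^{1/2}\ge X^{\eps/2}$, the polynomial $Qn+T^j(u)$ is admissible, with $A$ replaced by any integer at least $\max(A,3,4/\eps)$. Cut the range $(X/q)^{1/2}<n\le X/q$ into dyadic intervals and apply Proposition \ref{mean} to each. The remaining values of $n$ number $o(X/q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $j$, and consider a class $n_0\bmod2^j$ with $\nu=v_2(P'(n_0))<j$. Taylor's formula gives
\[
P(n_0+2^jx)=P(n_0)+2^{j+\nu}P_1(x),
\]
where $P_1\in\ZZ[x]$ is congruent to $x$ modulo $2$, coefficient by coefficient. By Hensel's lemma, $P_1$ permutes the classes modulo every power of $2$. For a fixed $a$ we have
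\[
T^{j+\nu}(P(n_0+2^jx))=T^{j+\nu}(P(n_0))+3^aP_1(x).
\]
The right side is a fixed polynomial, and it is admissible for a suitable $A$. By Proposition \ref{mean}, the $n$ with $P(n)\in\sS$ have relative density $\delta(\sS)$ in this class.

The remaining classes are those with $2^j\mid P'(n_0)$. Their total density tends to $0$ as $j\to\infty$, because $P'$ has finitely many zeros in $\ZZ_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(1) The density is $\delta(\sO^-(1))>0$, and it equals $1$ if the conjecture is true. If the conjecture is false, there is a counterexample $m'$ with $3\nmid m'$, since an odd step never produces a multiple of $3$. Then $\sO^-(m')$ has positive density and is disjoint from $\sO^-(1)$.

(2) For every $M$, the exceptional set has upper density at most $\delta(\{n:T_{\min}(n)>M\})$, by Theorem \ref{th2}. This tends to $0$ as $M\to\infty$, by Theorem \ref{tao}(1).
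\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
If the conjecture holds and $m\in\{1,2,4,8\}$, then $\sO^-(m)$ contains all large integers, and $f_{m,P}$ is rational.

In the other cases we use the pairs of disjoint backward orbits from \cite{BL15}. If the conjecture holds, $\sO^-(m)$ is disjoint from $\sO^-(5)$ or from $\sO^-(16)$. If it fails, $\sO^-(m)$ is disjoint from $\sO^-(1)$ or from $\sO^-(m')$, with $m'$ as above. Theorem \ref{th0} gives $0<\delta(\sO^-(m))<1$.

By Theorem \ref{th2}, applied to the polynomials $P(qx+u)$, the coefficients of $f_{m,P}$ take both values $0$ and $1$ infinitely often in every arithmetic progression. So they are not eventually periodic, and $f_{m,P}$ is not rational. A power series with integer coefficients and radius of convergence $1$ is either rational or has the unit circle as a natural boundary, by the P\'olya--Carlson theorem \cite{Car21}. This completes the proof.
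\end{proof}

\section{Concluding Remarks}

Our results do not determine $\delta(\sO^-(1))$. By Theorem \ref{th3}, showing that it equals $1$ is the $3x+1$ Conjecture itself. They do show that one counterexample would force a positive proportion of counterexamples in each of the sparse families considered here.

The convergence in Theorems \ref{th1} and \ref{th2} is ineffective, because Theorem \ref{evertse} is. In particular, for small $\eps$ the proof gives no computable length beyond which every integer has a suitable prefix.

We expect Theorem \ref{th1} to hold for all moduli $q\le X^{1-\eps}$, but we have not proved this. The restriction on the prime factors of $q$ is used only in Claim \ref{cl5}. For a general modulus, the binary expansions of the numbers $3^zq$ can contain long runs of zeros. While the orbit passes through such a run, its parities can be dictated by the residue class.

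\begin{thebibliography}{BKS99}

\bibitem[AL95]{AL95} D. Applegate and J. C. Lagarias, \emph{Density bounds for the $3x+1$ problem. I. Tree-search method}, Math. Comp. \textbf{64} (1995), 411--426.

\bibitem[BL15]{BL15} J. P. Bell and J. C. Lagarias, \emph{$3x+1$ inverse orbit generating functions almost always have natural boundaries}, Acta Arith. \textbf{170} (2015), 101--120.

\bibitem[BKS99]{BKS99} I. Benjamini, G. Kalai and O. Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. IH\'ES \textbf{90} (1999), 5--43.

\bibitem[Car21]{Car21} F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{9} (1921), 1--13.

\bibitem[Ev84]{Ev84} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem[FK18]{FK18} M. A. Forbes and Z. Kelley, \emph{Pseudorandom generators for read-once branching programs, in any order}, Proc. 59th IEEE FOCS (2018); arXiv:1808.06265.

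\bibitem[GK91]{GK91} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge Univ. Press, 1991.

\bibitem[GT12]{GT12} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem[KL03]{KL03} I. Krasikov and J. C. Lagarias, \emph{Bounds for the $3x+1$ problem using difference inequalities}, Acta Arith. \textbf{109} (2003), 237--258.

\bibitem[Mah57]{Mah57} K. Mahler, \emph{On the fractional parts of the powers of a rational number (II)}, Mathematika \textbf{4} (1957), 122--124.

\bibitem[PT26]{PT26} A. Petojevi\'c and S. Tamura, \emph{Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps}, arXiv:2611.39424 (2026).

\bibitem[Tao22]{Tao22} T. Tao, \emph{Almost all orbits of the Collatz map attain almost bounded values}, Forum Math. Pi \textbf{10} (2022), e12.

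\bibitem[Ter76]{Ter76} R. Terras, \emph{A stopping time problem on the positive integers}, Acta Arith. \textbf{30} (1976), 241--252.

\bibitem[Tsi04]{Tsi04} B. Tsirelson, \emph{Scaling limit, noise, stability}, in: Lecture Notes in Math. \textbf{1840}, Springer, 2004, 1--106.

\end{thebibliography}
\end{document}
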